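\documentclass[a4paper,leqno]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\R{{\mathbf R}}
\def\N{{\mathbf N}}
\def\Z{{\mathbf Z}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Rotating points via Hermite coefficients]{Rotating points for
the conformal NLS scattering operator via Hermite coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Carles: for every angle, the
scattering operator of the defocusing mass-critical Schr\"odinger
equation rotates infinitely many functions by that angle. Along a
self-similar solution, each Hermite coefficient in the interaction
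picture turns through an explicit angle, which makes any large time
analysis of the free group unnecessary. The profiles are obtained by
minimizing, without constraint, a convex functional minus a finite
sum of squares. The focusing case is treated as well.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the mass-critical equation
\begin{equation}\label{eq:nls}
  i\d_t u+\frac12\Delta u=\kappa|u|^{4/d}u,\quad
  (t,x)\in\R\times\R^d,\ d\ge1,
\end{equation}
mainly in the defocusing case $\kappa=1$. Set
\begin{equation*}
  U_0(t)=e^{i\frac t2\Delta},\qquad
  \Sigma=\{f\in H^1(\R^d)\ ;\ |x|f\in L^2(\R^d)\}.
\end{equation*}
The group $U_0$ is strongly continuous on $\Sigma$. A solution
$u\in C(\R;\Sigma)$ is said to have the asymptotic states
$u_\pm\in\Sigma$ if
\begin{equation*}
  \|U_0(-t)u(t)-u_\pm\|_\Sigma\to0\quad\text{as }t\to\pm\infty.
\end{equation*}
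When $\kappa=1$, each $u_-\in\Sigma$ is the state at $-\infty$ of
exactly one solution $u\in C(\R;\Sigma)$, and this solution has a
state $u_+$ at $+\infty$; see \cite{GV,Caz}. This defines the
scattering operator $S:u_-\mapsto u_+$. Our main proof uses nothing
from scattering theory beyond this definition.
\smallbreak

Exact information on $S$ for large data is scarce. It includes a
relation between the wave operators and the Fourier transform
\cite{CO}, several conservation laws \cite{CM}, and the existence of
\emph{rotating points}, which is the main theorem of Carles
\cite{Ca}. We prove that theorem in the following form.

\begin{theorem}\label{theo:main}
  Let $d\ge1$, $\kappa=1$ and $\theta\in[0,2\pi[$. The equation
  $S(u_-)=e^{i\theta}u_-$ has infinitely many solutions
  $u_-\in\Sigma$. More precisely, it has solutions of arbitrarily
  large $L^2$ norm.
\end{theorem}

\begin{remark}
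  Gauge transforms, translations, Galilean transforms and the scaling
  of \eqref{eq:nls} all preserve the $L^2$ norm. There are thus
  infinitely many rotating points even modulo these symmetries.
\end{remark}

The only earlier proof we know is that of \cite{Ca}, which is also
sketched in \cite{CM}. From it we keep the idea of using the
self-similar solutions of Kavian and Weissler \cite{KW}, with the
frequencies \eqref{eq:nuj}. One must then compute the asymptotic
states of these solutions, and construct their profiles. We do both
in the Hermite basis.
\begin{itemize}
\item In \cite{Ca}, the asymptotic states are expressed through the
  values at times $\pm\pi/2$ of a nonlinear flow with harmonic
  potential. This uses asymptotic completeness, the large time
  approximation of $U_0(t)$ by a rescaled Fourier transform, and the
  tracking of Maslov phases. Here it is replaced by one scalar
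  product, \eqref{eq:key}, which is exact at every time.
\item In \cite{Ca}, the profiles solve a constrained minimization
  problem. The infimum is shown to be finite by contradiction, using
  the uncertainty principle and compact embeddings; a Lagrange
  multiplier is then shown to have the right sign and is scaled out.
  Here there is no constraint, and coercivity and lower
  semicontinuity both follow from setting finitely many Hermite modes
  apart. A single inequality, \eqref{eq:mass}, then shows that we
  obtain infinitely many nonzero profiles.
\end{itemize}

\begin{remark}
  The individual tools are not new. The lens transform for the linear
  equation goes back to Niederer \cite{Ni}; see also \cite{Tao}. It is
  used in \cite{BTT,BGTV} to deduce scattering from convergence in the
  interaction picture of the harmonic oscillator, and \eqref{eq:key}
  is an instance of that principle. Unconstrained minimization of the
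  defocusing action is carried out, by means of a compact embedding,
  in \cite{LYZ}. Splitting off a form of finite rank is a classical
  device in the calculus of variations.
\end{remark}

For $\kappa=-1$ solutions may blow up, and we say that $S$ is defined
at $u_-$ when the corresponding solution is global and has a state
$u_+\in\Sigma$. Let $Q\in H^1(\R^d)$ be the positive radial solution
of $-\frac12\Delta Q+Q=Q^{1+4/d}$. Since \eqref{eq:key} does not
depend on the sign of $\kappa$, we also recover the second theorem of
\cite{Ca}.

\begin{theorem}\label{theo:foc}
  Let $d\ge1$, $\kappa=-1$ and $\theta\in[0,2\pi[$. There is an
  infinite set $\mathcal R\subset\Sigma$ on which $S$ is defined and
  equals $e^{i\theta}\mathrm{Id}$, with the following properties.
  \begin{itemize}
  \item Each $u_-\in\mathcal R$ has
    $\|u_-\|_{L^2}>\big(\frac d{d+2}\big)^{d/4}\|Q\|_{L^2}$.
  \item $\mathcal R$ is unbounded in $\dot H^1(\R^d)$.
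  \item For each $u_-\in\mathcal R$ there is $\varepsilon>0$ such that
    $S$ is defined at every $\widetilde u_-\in\Sigma$ with
    $\|\widetilde u_--u_-\|_{L^2}<\varepsilon$.
  \end{itemize}
\end{theorem}

The whole proof of Theorem~\ref{theo:main} is in \S\ref{sec:reduc} and
\S\ref{sec:profiles}. The additional arguments needed for
Theorem~\ref{theo:foc} are standard, and are given in
\S\ref{sec:foc}. Throughout,
\begin{equation*}
  p=2+\frac4d,\qquad \langle f,g\rangle=\int_{\R^d}f\overline g,\qquad
  H=-\frac12\Delta+\frac{|x|^2}2.
\end{equation*}
By Sobolev's inequality, $\Sigma$ embeds continuously in $L^p(\R^d)$.

\section{Reduction to a stationary problem}
\label{sec:reduc}

\subsection{Lens transform}

For $t\in\R$, define
\begin{equation*}
  (L_tf)(x)=\frac{e^{it|y|^2/2}}{(1+t^2)^{d/4}}\,f(y),\qquad
  y=\frac x{\sqrt{1+t^2}}.
\end{equation*}
The operator $L_t$ is unitary on $L^2(\R^d)$, and $L_0=\mathrm{Id}$.

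\begin{lemma}\label{lem:lens}
  Let $\kappa,\nu\in\R$. If $\psi\in\Sigma$ solves
  \begin{equation}\label{eq:stat}
    H\psi+\kappa|\psi|^{4/d}\psi=\nu\psi,
  \end{equation}
  then $u(t)=e^{-i\nu\arctan t}L_t\psi$ solves \eqref{eq:nls}.
\end{lemma}

\begin{proof}
  The chain rule gives, in the sense of distributions,
  \begin{align*}
    (1+t^2)\,i\d_tL_t\psi
    &=L_t\Big(-it\,y\cdot\nabla\psi-\frac{idt}2\psi
      -\frac{1-t^2}2|y|^2\psi\Big),\\
    (1+t^2)\,\frac12\Delta L_t\psi
    &=L_t\Big(\frac12\Delta\psi+it\,y\cdot\nabla\psi+\frac{idt}2\psi
      -\frac{t^2}2|y|^2\psi\Big).
  \end{align*}
  The two right-hand sides add up to $-L_tH\psi$. Since
  $|u|^{4/d}=|\psi(y)|^{4/d}/(1+t^2)$, we get
  \begin{equation*}
    i\d_tu+\frac12\Delta u
    =\frac{e^{-i\nu\arctan t}}{1+t^2}L_t(\nu-H)\psi
    =\kappa|u|^{4/d}u.\qedhere
  \end{equation*}
\end{proof}

\subsection{Hermite functions}

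We use the following classical facts (see e.g.\ \cite{Th,BT}). The
Hermite functions $(h_\alpha)_{\alpha\in\N^d}$ are real Schwartz
functions forming an orthonormal basis of $L^2(\R^d)$, and
\begin{equation*}
  Hh_\alpha=\lambda_\alpha h_\alpha,\qquad
  \lambda_\alpha=\frac d2+|\alpha|,\qquad
  h_\alpha(-x)=(-1)^{|\alpha|}h_\alpha(x).
\end{equation*}
Write $f_\alpha=\langle f,h_\alpha\rangle$. A function $f\in L^2$
belongs to $\Sigma$ if and only if
$\sum\lambda_\alpha|f_\alpha|^2<\infty$, and we may take as the norm
of $\Sigma$
\begin{equation}\label{eq:norm}
  \|f\|_\Sigma^2=\frac12\|\nabla f\|_{L^2}^2+\frac12\|xf\|_{L^2}^2
  =\sum_\alpha\lambda_\alpha|f_\alpha|^2.
\end{equation}
Lemma~\ref{lem:lens} with $\kappa=0$ and $\psi=h_\alpha$ shows that
\begin{equation}\label{eq:free}
  U_0(t)h_\alpha=e^{-i\lambda_\alpha\arctan t}L_th_\alpha.
\end{equation}

\subsection{From a profile to a rotating point}

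\begin{proposition}\label{prop:rot}
  Let $\psi\in\Sigma$ be an even solution of \eqref{eq:stat}. The
  solution $u$ of Lemma~\ref{lem:lens} belongs to $C(\R;\Sigma)$ and
  has asymptotic states $u_\pm\in\Sigma$, with
  \begin{equation*}
    u_+=e^{i\pi(d/2-\nu)}u_-,\qquad \|u_-\|_{L^2}=\|\psi\|_{L^2}.
  \end{equation*}
\end{proposition}

\begin{proof}
  By \eqref{eq:free} and the unitarity of $L_t$,
  \begin{equation}\label{eq:key}
    \langle U_0(-t)u(t),h_\alpha\rangle
    =\langle u(t),U_0(t)h_\alpha\rangle
    =e^{i(\lambda_\alpha-\nu)\arctan t}\,\psi_\alpha.
  \end{equation}
  By dominated convergence in the series \eqref{eq:norm},
  $U_0(-t)u(t)$ is continuous in $\Sigma$, hence so is $u(t)$, and
  $U_0(-t)u(t)$ converges in $\Sigma$ as $t\to\pm\infty$ to
  \begin{equation}\label{eq:states}
    u_\pm=\sum_\alpha e^{\pm i\pi(\lambda_\alpha-\nu)/2}\,
    \psi_\alpha h_\alpha.
  \end{equation}
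  In particular $\|u_-\|_{L^2}=\|\psi\|_{L^2}$. As $\psi$ is even,
  only terms with $|\alpha|$ even occur, and for all of them
  $e^{i\pi(\lambda_\alpha-\nu)}=e^{i\pi(d/2-\nu)}$.
\end{proof}

\section{Construction of the profiles}
\label{sec:profiles}

\begin{proposition}\label{prop:exist}
  Let $\kappa=1$. There are even solutions $\psi^\nu\in\Sigma$ of
  \eqref{eq:stat}, one for each $\nu>0$, such that
  $\|\psi^\nu\|_{L^2}\to\infty$ as $\nu\to\infty$.
\end{proposition}

Theorem~\ref{theo:main} follows at once. Indeed, the numbers
\begin{equation}\label{eq:nuj}
  \nu_j=\frac d2+2j-\frac\theta\pi,\qquad j\in\Z,
\end{equation}
satisfy $e^{i\pi(d/2-\nu_j)}=e^{i\theta}$. For $j\ge1$,
Proposition~\ref{prop:rot} turns $\psi^{\nu_j}$ into a solution of
$S(u_-)=e^{i\theta}u_-$, whose $L^2$ norm tends to infinity with $j$.

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
  Let $X$ be the real Hilbert space of real-valued even functions in
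  $\Sigma$. We minimize over all of $X$ the functional
  \begin{equation*}
    J_\nu(f)=\|f\|_\Sigma^2+\frac2p\|f\|_{L^p}^p-\nu\|f\|_{L^2}^2.
  \end{equation*}
  By \eqref{eq:norm}, $J_\nu=G-K$, where
  \begin{align*}
    G(f)&=\sum_\alpha
    \max\Big(\lambda_\alpha-\nu,\frac{\lambda_\alpha}2\Big)f_\alpha^2
    +\frac2p\|f\|_{L^p}^p,\\
    K(f)&=\sum_{\lambda_\alpha<2\nu}
    \Big(\nu-\frac{\lambda_\alpha}2\Big)f_\alpha^2.
  \end{align*}
  The functional $G$ is convex and continuous, and $K$ is weakly
  continuous because it is a finite sum. Hence $J_\nu$ is weakly lower
  semicontinuous. H\"older's inequality
  $|f_\alpha|\le\|h_\alpha\|_{L^{p'}}\|f\|_{L^p}$ gives
  $K(f)\le C_\nu\|f\|_{L^p}^2$, so that, as $p>2$,
  \begin{equation*}
    J_\nu(f)\ge\frac12\|f\|_\Sigma^2+\frac2p\|f\|_{L^p}^p
    -C_\nu\|f\|_{L^p}^2\ge\frac12\|f\|_\Sigma^2-C'_\nu.
  \end{equation*}
  A minimizing sequence is therefore bounded in $X$, and a subsequence
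  converges weakly to a minimizer $\psi^\nu$. Its Euler--Lagrange
  equation is \eqref{eq:stat} tested against even functions. Both
  sides of \eqref{eq:stat} are even, so they vanish against odd
  functions, and \eqref{eq:stat} holds.

  Finally, for every $f\in X$,
  \begin{equation}\label{eq:mass}
    -\nu\|\psi^\nu\|_{L^2}^2\le J_\nu(\psi^\nu)\le J_\nu(f)
    =J_0(f)-\nu\|f\|_{L^2}^2.
  \end{equation}
  Dividing by $\nu$, we find
  $\liminf_{\nu\to\infty}\|\psi^\nu\|_{L^2}\ge\|f\|_{L^2}$, and $f$ is
  arbitrary.
\end{proof}

\begin{remark}
  Although we did not need it, $\psi^\nu\ne0$ as soon as $\nu>d/2$,
  since then $J_\nu(\varepsilon h_0)<0$ for small $\varepsilon>0$. So
  every $j\ge1$ yields a nonzero rotating point, as in \cite{Ca}.
\end{remark}

\section{The focusing case: proof of Theorem~\ref{theo:foc}}
\label{sec:foc}

Let $\kappa=-1$. Apart from the use of Proposition~\ref{prop:rot} and
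of scaling, we follow \cite{Ca}, working in the original variables.

\subsection{Existence and size}

Weinstein's inequality \cite{We} states that
\begin{equation}\label{eq:GN}
  \|f\|_{L^p}^p\le\frac{d+2}{2d}
  \Big(\frac{\|f\|_{L^2}}{\|Q\|_{L^2}}\Big)^{4/d}\|\nabla f\|_{L^2}^2,
  \qquad f\in H^1(\R^d).
\end{equation}
Take $\nu=\nu_j<0$ in \eqref{eq:nuj}, and let
$q(f)=\sum(\lambda_\alpha-\nu)f_\alpha^2$. The set
$\{f\in X\ ;\ q(f)\le1\}$ is compact in $L^2$, because
$\lambda_\alpha\to\infty$. It is bounded in $H^1$, hence compact in
$L^p$ by \eqref{eq:GN}. Let $f$ maximize the $L^p$ norm on this set.
Then $q(f)=1$, and differentiating $\|\cdot\|_{L^p}^2/q$ at $f$ gives
\begin{equation*}
  (H-\nu)f=\mu|f|^{4/d}f,\qquad\mu=\|f\|_{L^p}^{-p}.
\end{equation*}
Thus $\psi=\mu^{d/4}f$ is a nonzero even solution of \eqref{eq:stat},
and Proposition~\ref{prop:rot} provides $u_-$ with
$S(u_-)=e^{i\theta}u_-$. Different $j$ give different $u_-$, even up
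to a constant phase: by \eqref{eq:states}, $u_-$ determines $\psi$ up
to a phase, and then \eqref{eq:stat} determines $\nu$.

We have $\frac12\|\nabla\psi\|_{L^2}^2<q(\psi)=\|\psi\|_{L^p}^p$, so
\eqref{eq:GN} yields the stated lower bound on
$\|u_-\|_{L^2}=\|\psi\|_{L^2}$. The corresponding solution satisfies
$\|u\|_{L^p(\R^{1+d})}^p=\pi\|\psi\|_{L^p}^p<\infty$. For $a>0$, the
symmetry $u\mapsto a^{d/2}u(a^2t,ax)$ preserves these two norms and
the relation $u_+=e^{i\theta}u_-$, while it multiplies
$\|\nabla u_-\|_{L^2}$ by $a$. We let $\mathcal R$ consist of the
above functions $u_-$ and all their rescalings. The first two
properties are proved.

\subsection{Stability}

Let $u$ be the solution associated with $u_-\in\mathcal R$. We recall
the local theory at $t=-\infty$ (see \cite{CW,Caz}). Each
$\widetilde u_-\in\Sigma$ is the state at $-\infty$ of a unique
maximal solution $\widetilde u\in C(]-\infty,T[;\Sigma)$. For every
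interval $I=\,]-\infty,T']$ with $T'<T$, the functions
\begin{equation}\label{eq:three}
  \widetilde u,\qquad\nabla\widetilde u,\qquad(x+it\nabla)\widetilde u
\end{equation}
belong to $L^p(I\times\R^d)$. If $T<\infty$, then
$\|\nabla\widetilde u(t)\|_{L^2}\to\infty$ as $t\to T$.

Suppose that $z\in C(I;L^2)\cap L^p(I\times\R^d)$, that
$U_0(-t)z(t)\to z_-$ in $L^2$ as $t\to-\infty$, and that
$|i\d_tz+\frac12\Delta z|\le V|z|$ with
$\|V\|_{L^{1+d/2}(I\times\R^d)}\le M$. Then
\begin{equation}\label{eq:lin}
  \|z\|_{L^\infty(I;L^2)}+\|z\|_{L^p(I\times\R^d)}
  \le C(M)\|z_-\|_{L^2}.
\end{equation}
Indeed, on any subinterval, Strichartz estimates bound the left-hand
side by a constant times the sum of the initial $L^2$ norm and of
$\|Vz\|_{L^{p'}}\le\|V\|_{L^{1+d/2}}\|z\|_{L^p}$. We can cut $I$ into
a number of pieces depending only on $M$ and $d$, on each of which
this last term is absorbed.

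First take $z=\widetilde u-u$ and
$V=C(|u|^{4/d}+|\widetilde u|^{4/d})$. As long as
$\|z\|_{L^p(I\times\R^d)}\le1$, we can choose $M$ depending only on
$u$. Then \eqref{eq:lin} improves this bound to $1/2$, provided that
$\|\widetilde u_--u_-\|_{L^2}<\varepsilon:=1/(2C(M))$. The norm
$\|z\|_{L^p(I\times\R^d)}$ is continuous in $T'$ and tends to $0$ as
$T'\to-\infty$, so it never reaches $1$. Hence
$\widetilde u\in L^p(]-\infty,T[\times\R^d)$.

Next, $\nabla$ and $x+it\nabla$ commute with $i\d_t+\frac12\Delta$,
and each of these operators $A$ satisfies
$|A(|f|^{4/d}f)|\le C|f|^{4/d}|Af|$. So \eqref{eq:lin} applies to the
three functions \eqref{eq:three}, with $V=C|\widetilde u|^{4/d}$,
uniformly in $T'$. It follows that $T=\infty$, and that
$i\d_tz+\frac12\Delta z\in L^{p'}(\R^{1+d})$ for each function $z$ in
\eqref{eq:three}. By Duhamel's formula and Strichartz estimates,
$U_0(-t)z(t)$ converges in $L^2$ as $t\to+\infty$. Since
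$U_0(-t)(x+it\nabla)=xU_0(-t)$, this means that
$U_0(-t)\widetilde u(t)$ converges in $\Sigma$. Thus $S$ is defined at
$\widetilde u_-$. \qed

\end{document}
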